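# Gibbs-type diffusions and their alpha-diversity processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruggiero, Walker and Favaro proposed a diffusion limit for a Moran-type population sampled from a normalized inverse-Gaussian random measure. We determine the limit of this population model for every exchangeable partition, and show that it differs from the proposed one. For every Gibbs-type prior of index $\alpha\in(0,1)$, the frequencies and the rescaled number of types converge jointly, on a single time scale, to a reversible diffusion and its $\alpha$-diversity. For a class containing all normalized generalized gamma priors, the convergence holds from every initial state, and the limit is a Feller diffusion which uniquely solves a martingale problem with a diversity-dependent mutation rate. In this class the diversity is not a semimartingale, and behaves locally as a fractional Brownian motion with Hurst index $\alpha/2$.

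## 1. Introduction

The two-parameter Poisson–Dirichlet diffusion describes the ranked frequencies of infinitely many types in a large population. It lives on the compact space
$$\overline\nabla_\infty=\Big\{z: z_1\ge z_2\ge\dots\ge0,\ \sum_i z_i\le1\Big\}$$
and, for $0\le\alpha<1$ and $\theta>-\alpha$, has generator
$$\mathcal L^{\theta,\alpha}=\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)\partial_i\partial_j-\frac12\sum_i(\theta z_i+\alpha)\partial_i. \tag{1.1}$$
The case $\alpha=0$ is due to Ethier and Kurtz (1981), and the general case to Petrov (2009), who followed the method of Borodin and Olshanski (2009). See also Ruggiero and Walker (2009), Feng and Sun (2010) and Costantini et al. (2017). Féray and Rivera-Lopez (2025) extend this method to up-down chains satisfying a commutation relation. Feng and Sun (2026) construct diffusions with the same stationary law and a different covariance, with the $\alpha$-diversity appearing in the drift.

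Two-parameter partitions belong to the Gibbs family of Gnedin and Pitman (2006), as do those induced by normalized generalized gamma measures [Pitman (2003), Lijoi, Mena and Prünster (2007)]. Each such prior defines a Moran-type population of size $n$, in which a random individual is repeatedly replaced by a draw from the predictive distribution given the others. Ruggiero, Walker and Favaro (2013), henceforth RWF, studied the normalized inverse-Gaussian case, where $\alpha=1/2$. They replace $\theta$ in (1.1) by $\beta/S_t$, with
$$dS_t=\frac{\beta}{S_t}\,dt+\sqrt{S_t}\,dB_t. \tag{1.2}$$
Their Theorem 6.1 states that the resulting process is the joint limit of the rescaled number of types after $n^{3/2}t$ updates and of the frequencies after $n^2t/2$ updates. Analogues of (1.2) for other values of $\alpha$ appear in Ruggiero (2014) and Ruggiero and Sordello (2018). All these equations are derived from an auxiliary chain, in which the number of singletons is replaced by $\alpha$ times the number of types.

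This paper treats the population model itself, and proves the following.

1. For **every exchangeable partition**, the stationary frequencies after $n^2t/2$ updates converge to a continuous reversible Markov process $Z$ (Theorem 4.1).
2. For **every Gibbs-type prior with $0<\alpha<1$**, the number of types divided by $n^\alpha$ converges jointly, on the same time scale, to the $\alpha$-diversity $S(Z_t)$. This process is finite and Hölder continuous of every order below $\alpha/2$ (Theorem 5.1).
3. For **all normalized generalized gamma priors**, among others, the convergence holds **from every initial state**. The limit is a Feller diffusion, and is the unique solution of the martingale problem for
$$\mathcal A F(z)=\mathcal L^{\theta(S(z)),\alpha}F(z),\qquad \theta(s)=(\beta/s)^{1/\alpha} \tag{1.3}$$
(Theorem 6.1).
4. For these priors the diversity has a fractional Brownian local limit, so the exponent $\alpha/2$ is sharp (Theorem 7.1).

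It follows that Theorem 6.1 of RWF is false as stated: on the scale $n^{3/2}$ the rescaled number of types is asymptotically constant (Corollary 5.1). Items 2 and 3 replace that theorem and extend it to all $\alpha$. Equation (1.2) and its analogues describe only the auxiliary chains.

The closest earlier results on the diversity concern the branching processes underlying the two-parameter model. There the diversity is a stable local time, and is Hölder continuous of order below $\alpha/2$ [Forman et al. (2018, 2022); see Shi and Winkel (2020) for discrete approximations]. Fractional Brownian limits for symmetric stable local times go back to Rosen (1991). We do not use the branching structure. Our tools are variational convergence of forms [Mosco (1994), Kuwae and Shioya (2003)], the forward–backward martingales of Lyons and Zheng (1988), and a coupling of Young diagrams.

Section 2 collects definitions and known facts, and Section 3 derives two results on Gibbs-type measures. Sections 4–7 prove the four statements above. Section 8 considers priors with fixed diversity, and shows that item 3 cannot hold for all Gibbs-type priors.

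## 2. Preliminaries

Let $\nabla_\infty$ be the subset of $\overline\nabla_\infty$ on which $\sum_iz_i=1$. Let $\mathcal P$ be the algebra generated by $1$ and $\varphi_m=\sum_iz_i^m$, $m\ge2$; it is dense in $C(\overline\nabla_\infty)$. Differential operators on $\mathcal P$ are evaluated on $\nabla_\infty$ and extended by continuity. Put
$$\Gamma(F,G)=\sum_{i,j}z_i(\delta_{ij}-z_j)\,\partial_iF\,\partial_jG,\qquad \Gamma(F)=\Gamma(F,F).$$
Let $\mathbb K_n$ be the set of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, and $\ell(\lambda)$ the number of parts of $\lambda$. **Throughout, $N=n-1$.**

Given $z\in\overline\nabla_\infty$, let $X_1,X_2,\dots$ be independent under $P_z$. Each has type $i$ with probability $z_i$, and a type of its own with the remaining probability. Let $\Lambda_n\in\mathbb K_n$ list the multiplicities among $X_1,\dots,X_n$, and put $K_n=\ell(\Lambda_n)$. The functions
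$$J_nf(z)=E_zf(\Lambda_n)$$
belong to $\mathcal P$, and every element of $\mathcal P$ has this form. Every exchangeable partition is obtained by sampling from a random point $\zeta$ with some law $\Pi$, the *prior*, and $\Lambda_n/n\to\zeta$ almost surely [Kingman (1978)].

The *population chain* $Y_n(t)\in\mathbb K_n$ is updated at rate $n^2/2$. An update consists of a *down-step*, which deletes a uniformly chosen individual, followed by an *up-step*, drawn from the conditional law of $\Lambda_n$ given $\Lambda_N$. The chain is reversible for the law of $\Lambda_n$. We write $L_n$ and $P^n_t$ for its generator and semigroup. In the notation of RWF, $Y_n(t)/n=w(X^{(n)}(n^2t/2))$.

Fix $0<\alpha<1$ and define $S(z)=\lim_n n^{-\alpha}E_zK_n$ whenever the limit exists. Since
$$\operatorname{Var}_zK_n\le E_zK_n \tag{2.1}$$
and $K_n$ is nondecreasing, a value $S(z)\in(0,\infty)$ is also the $P_z$-almost sure limit of $K_n/n^\alpha$. It is thus the usual $\alpha$-diversity.

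Let $\Pi_{\alpha,\theta}$ be the Poisson–Dirichlet law, and $\Pi^s$ the law $\Pi_{\alpha,0}$ conditioned on $S=s$. A *Gibbs-type prior* is a mixture $\Pi=\int\Pi^s\gamma(ds)$, where $\gamma$ is any probability measure on $(0,\infty)$. A given partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_k$ then has probability
$$V_{n,k}\prod_{j=1}^k(1-\alpha)_{n_j-1}. \tag{2.2}$$
Apart from mass on the two trivial partitions, these are all the partitions of the form (2.2) [Gnedin and Pitman (2006)]. From $\nu\in\mathbb K_N$ with $k$ parts, the up-step enlarges part $i$ with probability $g_1(N,k)(\nu_i-\alpha)$, where $g_1(N,k)=V_{n,k}/V_{N,k}$, and otherwise creates a new part.

We use three facts from Pitman (2003, 2006) and, for the asymptotics, Zolotarev (1986). Put $\chi=1/(1-\alpha)$.

- **(G1)** Under $\Pi_{\alpha,0}$, $S$ has a density $\pi_\alpha$ which is continuous and positive on $[0,\infty)$, and $\log\pi_\alpha(s)\sim-c_\alpha s^\chi$ as $s\to\infty$.
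- **(G2)** Under $\Pi^s$, the frequency $x$ of the type of $X_1$ has density $c'_\alpha\, s\,x^{-\alpha}(1-x)^{-1-\alpha}\pi_\alpha(s(1-x)^{-\alpha})/\pi_\alpha(s)$. Given $x$, the other frequencies, renormalized, have law $\Pi^{s(1-x)^{-\alpha}}$.
- **(G3)** Under $\Pi_{\alpha,0}$, given $K_N=k$, $S$ is distributed as $W^\alpha S'$. Here $W\sim\mathrm{Beta}(k\alpha,N-k\alpha)$, and $S'$ is independent of $W$ with a law not depending on $N$.

When $\gamma(ds)=h(s)\pi_\alpha(s)\,ds$ with $h$ positive and $C^1$, put
$$\theta(s)=\alpha s\,h'(s)/h(s).$$
The prior $\Pi_{\alpha,\theta}$ has $h(s)\propto s^{\theta/\alpha}$, so that $\theta(\cdot)$ is constant. The normalized generalized gamma prior has $h(s)=\exp\{\beta-(\beta/s)^{1/\alpha}\}$, which gives (1.3). We consider two conditions.

- **(R)** $\theta(S)\in L^1(\Pi)$, and $\int h^r\pi_\alpha<\infty$ for some $r>1$.
- **(M)** $\theta(\cdot)$ is nonincreasing, and $\theta(\infty)>-\alpha$.

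Both examples satisfy (M) for all parameter values. We set $\theta_*=\theta(\infty)$ under (M), and $\theta_*=0$ otherwise.

Condition (M) implies (R). Indeed, $h$ grows at most polynomially and $s^{-\theta_*/\alpha}h(s)$ is nondecreasing. This gives the integrability of $h^r$, and also
$$\int_0^1(\theta-\theta_*)h\,ds=\alpha\int_0^1s^{1+\theta_*/\alpha}(s^{-\theta_*/\alpha}h)'\,ds\le\alpha h(1).$$

Finally, let $U^\theta$ be the up-step operator of $\Pi_{\alpha,\theta}$, for which $g_1=1/(N+\theta)$. Let $f^+(\nu)$ be the value of $f$ at $\nu$ with a singleton added. We use the following facts on the two-parameter model.

- **(P1)** If $Y_n(0)/n\to z$, then $Y_n/n$ converges in law to the diffusion (1.1) started at $z$. Petrov (2009) proves this for the up-down chain, which is formed by the intermediate states of $Y_n$.
- **(P2)** For every $z$ and $t>0$, the law of this diffusion at time $t$ is absolutely continuous with respect to $\Pi_{\alpha,\theta}$ [Feng et al. (2011), Ethier (2014)].
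- **(P3)** $\mathcal L^{\theta,\alpha}J_nf(z)=\frac n2(N+\theta)\,E_z[U^\theta f(\Lambda_N)-f(\Lambda_n)]$. This restates Petrov's formula for the generator on monomial symmetric functions.

## 3. Some results on Gibbs-type random measures

By (2.2), $(K_n)$ is a Markov chain with steps $0$ or $1$, whose backward transition probabilities do not depend on $\gamma$. Two copies of it, run forward or backward, cannot cross without meeting. Running them forward shows that the law of $S$ given $K_n=k$ is stochastically increasing in $k$. Running them backward from a time tending to infinity shows that the law of $K_m$ under $\Pi^s$ is stochastically increasing in $s$.

**Proposition 3.1.** *For every Gibbs-type prior, $p\ge2$ and $b\ge1$,*
$$\mathbb E\big|(K_m/m^\alpha)\wedge b-S\wedge b\big|^p\le C_p\,e^{Cb^\chi}m^{-\alpha(p-1)/2}, \tag{3.1}$$
*where $C$ depends only on $\alpha$. Under* (R),
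$$\|K_m/m^\alpha-S\|_p\le C_p\,m^{-\alpha/2}. \tag{3.2}$$

*Proof.* Under $\Pi_{\alpha,0}$, a new type appears at step $j+1$ with probability $\alpha K_j/j$. Hence $K_j/c_j$ is a martingale, where $c_j=\prod_{i<j}(1+\alpha/i)=cj^\alpha(1+O(1/j))$; compare Bercu and Favaro (2024). The $r$th rising factorial moment of $K_j$ is multiplied by $1+r\alpha/j$ at each step, so $\|K_j\|_p\le C_pj^\alpha$.

The martingale has increments $O(j^{-\alpha})$ and conditional variances $O(K_jj^{-1-2\alpha})$. The Burkholder–Rosenthal inequality
$$\|\sup|M|\|_p\le C_p\big(\|\langle M\rangle_\infty^{1/2}\|_p+\|\sup|\Delta M|\|_p\big) \tag{3.3}$$
therefore gives (3.2) for $\Pi_{\alpha,0}$. Hölder's inequality extends it to (R).

For (3.1), put $\delta=m^{-\alpha/2}$ and $\xi=K_m/m^\alpha$, and write $\mathbb E^s$ for expectation under $\Pi^s$. For $s\le b$ and $s'\in[s,s+\delta]$, monotonicity gives
$$\mathbb E^s(\xi-s-\delta)_+^p\le\mathbb E^{s'}|\xi-s'|^p.$$
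Average over $s'$ with weight $\pi_\alpha$. By (3.2) for $\Pi_{\alpha,0}$ and (G1), the left side is at most $C_pe^{Cb^\chi}\delta^{p-1}$. The same bound holds for $\mathbb E^s(s-\delta-\xi)_+^p$, using $s'\in[s-\delta,s]$; this quantity vanishes if $s\le\delta$.

For $s>b$ the error in (3.1) is $(b-\xi)_+$, and monotonicity reduces this case to $s=b$. Now integrate against $\gamma$. ∎

The next result is an exact form of the second-order approximation of Arbel and Favaro (2021). In the inverse-Gaussian case the limiting coefficient is $(\beta/s)^2$, rather than the $\beta/s$ of Proposition 3.2 in RWF.

**Proposition 3.2.** *Under* (R),
$$g_1(N,k)=\frac1{N+\theta_{N,k}},\qquad \theta_{N,k}=\mathbb E[\theta(S)\mid K_{N+1}=k].$$
*Hence the up-step from a partition with $k$ parts is*
$$(1-q_k)\,U^{\theta_*}f+q_kf^+,\qquad q_k=\frac{\theta_{N,k}-\theta_*}{N+\theta_{N,k}}. \tag{3.4}$$
*Moreover, $nq_{K_N}\to\theta(S)-\theta_*$ in $L^1$. Under* (M), *$q_k\in[0,1]$ is nonincreasing in $k$, and $\limsup_n\max_{k\ge an^\alpha}nq_k<\infty$ for each $a>0$.*

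*Proof.* Let $h_{N,k}$ be the mean of $h(S)$ under $\Pi_{\alpha,0}$ given $K_N=k$. Then $g_1(N,k)=h_{N+1,k}/(Nh_{N,k})$. Put $c=N-k\alpha$, and evaluate $h$ and $\theta$ at $x^\alpha S'$. We have
$$\frac d{dx}\big[x^{k\alpha}(1-x)^ch\big]=x^{k\alpha-1}(1-x)^c(N+\theta)h-c\,x^{k\alpha-1}(1-x)^{c-1}h.$$
By (R) and (G3), both terms are integrable on $(0,1)$ for almost every $S'$. The bracket vanishes at $1$. Its limit at $0$ is also zero, because the bracket divided by $x$ is integrable. Integrating, and using (G3), gives $Nh_{N,k}=((N+\theta)h)_{N+1,k}$. This is the first claim, and (3.4) follows.

The first claim also gives
$$(N-\alpha K_N)\,q_{K_N}=\mathbb E\big[(\theta(S)-\theta_*)\mathbf 1_{\{K_n=K_N\}}\mid K_1,\dots,K_N\big].$$
The right side tends to $\theta(S)-\theta_*$ in $L^1$, by martingale convergence and $\mathbb P(K_n\ne K_N)\to0$. The ratio $n/(N-\alpha K_N)$ is bounded and tends to one, so the $L^1$ limit follows.

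Under (M), stochastic monotonicity makes $\theta_{N,k}$ nonincreasing in $k$. Therefore
$$0\le\theta_{N,k}-\theta_*\le\mathbb E[\theta(S)-\theta_*]\big/\mathbb P(K_n\le k).$$
For $k\ge an^\alpha$, the denominator is at least $\mathbb P(K_n\le an^\alpha)$, which tends to $\Pi(S\le a)>0$. ∎

## 4. A population model for exchangeable partitions

In this section $\Pi$ is an arbitrary probability measure on $\overline\nabla_\infty$. The Dirichlet form of $Y_n$ is
$$\mathcal E_n(f)=\frac{n^2}2\,\mathbb E\operatorname{Var}(f(\Lambda_n)\mid\Lambda_N)=\frac{n^2}2\min_{\tilde f}\mathbb E\big[(f(\Lambda_n)-\tilde f(\Lambda_N))^2\big].$$
Put $\mathcal E^0(F)=\frac12\int\Gamma(F)\,d\Pi$ for $F\in\mathcal P$, and define its relaxation
$$\mathcal E(F)=\inf\big\{\liminf_k\mathcal E^0(F_k):F_k\in\mathcal P,\ F_k\to F\text{ in }L^2(\Pi)\big\}.$$
This is a densely defined closed quadratic form [Simon (1978), Mosco (1994)]. Let $L$ be its generator and $P_t$ its semigroup.

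For a function $\phi$ on $\mathbb K_m$ and $n\ge m$, let $\phi^{(n)}(\lambda)$ be the average of $\phi$ over all subpopulations of size $m$ of $\lambda\in\mathbb K_n$. Comparing sampling with and without replacement gives $\phi^{(n)}(\lambda)=J_m\phi(\lambda/n)+O(1/n)$, uniformly in $\lambda$. If $m<n$ and $\nu$ is obtained from $\lambda$ by deleting individual $i$, then
$$\phi^{(N)}(\nu)-\phi^{(n)}(\lambda)=\frac mn\big(\phi^{(N)}(\nu)-A_i\big), \tag{4.1}$$
where $A_i$ is the average of $\phi$ over the subpopulations containing $i$.

The first inequality below replaces the algebraic structure of the two-parameter model.

**Lemma 4.1.** *For every $n$ and $f$,*
$$\mathcal E^0(J_nf)\le\mathcal E_n(f). \tag{4.2}$$
*For every $m$ and $\phi$,*
$$\mathcal E_n(\phi^{(n)})\le\frac{n^2}2\,\mathbb E\big[(\phi^{(n)}(\Lambda_n)-\phi^{(N)}(\Lambda_N))^2\big]\longrightarrow\mathcal E^0(J_m\phi). \tag{4.3}$$

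*Proof.* We first show that
$$\Gamma(J_nf)(z)=n^2\operatorname{Var}_z\big(E_z[f(\Lambda_n)\mid X_n]\big). \tag{4.4}$$
On a finite simplex, $J_nf$ is a homogeneous polynomial whose $i$th derivative is $nE_z[f(\Lambda_n)\mid X_n=i]$. Since $\Gamma$ is the variance of the gradient under $z$, (4.4) holds there. The right side can be written as the mean of a function of a sample of size $2n$, so both sides are continuous. Finitely supported points of $\nabla_\infty$ are dense, and (4.4) follows.

Under $P_z$, $\tilde f(\Lambda_N)$ is independent of $X_n$. The variance in (4.4) is thus at most $E_z[(f(\Lambda_n)-\tilde f(\Lambda_N))^2]$. Integration and minimization over $\tilde f$ give (4.2).

For (4.3), apply (4.1) with $i=n$. Given $\zeta$ and $X_n$, both $\phi^{(N)}(\Lambda_N)$ and $A_n$ are U-statistics with variance $O(1/n)$. Their conditional means are $J_m\phi(\zeta)$ and the mean of $\phi$ given that one sample member is $X_n$. The limit now follows from (4.4). ∎

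**Lemma 4.2.** *Let $Y_n$ be stationary, $m<n$ and $p\ge2$. Suppose that, in every population of size $m+1$, the difference between the values of $\phi$ after deleting $i$ and after deleting $j$ is at most $a$ in absolute value, and has mean square at most $v$ over pairs $i\ne j$. Then*
$$\Big\|\sup_{u\le t}\big|\phi^{(n)}(Y_n(u))-\phi^{(n)}(Y_n(0))\big|\Big\|_p\le C_p\big(m\sqrt{vt}+ma/n\big). \tag{4.5}$$
*For $p=2$, the square of the left side is also at most $Ct$ times the middle term of* (4.3).

*Proof.* Write an update as $\lambda\to\nu\to\lambda'$. Its increment is
$$[\phi^{(N)}(\nu)-\phi^{(n)}(\lambda)]-[\phi^{(N)}(\nu)-\phi^{(n)}(\lambda')].$$
The first bracket has mean zero given the past. By (4.1) and Jensen's inequality, it is bounded by $ma/n$ and has conditional variance at most $m^2v/n^2$. The chain, including its intermediate states, is reversible, so the second bracket has the same properties in reversed time.

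The process is therefore the difference of a forward and a backward martingale, each with predictable quadratic variation at most $m^2vt/2$. Apply (3.3) to obtain (4.5), and Doob's inequality to obtain the last claim. ∎

**Theorem 4.1.** *For every $\Pi$, there is a stationary reversible Markov process $Z$ with continuous paths, marginal law $\Pi$ and semigroup $P_t$, such that the stationary chains satisfy*
$$Y_n/n\Rightarrow Z\quad\text{in }D_{\overline\nabla_\infty}([0,\infty)).$$
*If $Y_n(0)$ is instead sampled from a prior $w\Pi$, for any probability density $w$, the limit is the same Markov process with initial law $w\Pi$.*

*Proof.* Write $f_n\to F$ if $f_n(\Lambda_n)\to F(\zeta)$ in $L^2$, and suppose this holds. The function $u_n=(1-L_n)^{-1}f_n$ minimizes
$$\Phi_n(u)=\mathcal E_n(u)+\mathbb E[(u^2-2uf_n)(\Lambda_n)].$$
Likewise $G=(1-L)^{-1}F$ minimizes the corresponding functional $\Phi$ of $\mathcal E$. By (4.3) and the definition of $\mathcal E$, we have $\limsup_n\Phi_n(u_n)\le\Phi(G)$.

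Put $G_n=J_nu_n$, so that $G_n(\zeta)=\mathbb E[u_n(\Lambda_n)\mid\zeta]$. The $u_n$ are bounded in $L^2$, so (4.2) gives
$$\begin{aligned}\Phi_n(u_n)&\ge\Phi(G_n)+\|u_n(\Lambda_n)-G_n(\zeta)\|_2^2-o(1)\\&\ge\Phi(G)+\|G_n-G\|_2^2+\|u_n(\Lambda_n)-G_n(\zeta)\|_2^2-o(1).\end{aligned}$$
Hence $u_n\to G$.

By iteration, polynomials of the resolvents converge in the same sense. Approximating $x\mapsto e^{-t(1/x-1)}$ uniformly on $[0,1]$ gives
$$f_n\to F\quad\Longrightarrow\quad P_t^nf_n\to P_tF. \tag{4.6}$$
Multiplication by a continuous function preserves this mode of convergence. The finite-dimensional distributions therefore converge to those of a stationary Markov process with semigroup $P_t$.

For fixed $\phi$, (4.5) with $p=4$ bounds the probability that $\phi^{(n)}(Y_n)$ moves by more than $\eta$ within some cell of a grid of mesh $\delta$ in $[0,T]$. The bound is $C\eta^{-4}\delta^{-1}(\sqrt\delta+1/n)^4$. Let $n\to\infty$ and then $\delta\to0$. Since $\mathcal P$ is dense and the state space is compact, this gives tightness and continuity of the limit.

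Starting from $w\Pi$ reweights the path law by the function $\mathbb E[w(\zeta)\mid\Lambda_n=\cdot\,]$ of $Y_n(0)$. This weight is approximated in $L^1$, uniformly for large $n$, by continuous functions of $Y_n(0)/n$. The last assertion follows. ∎

Passing to the limit in the last claim of Lemma 4.2 also gives
$$\mathbb E\sup_{t\le T}F(Z_t)^2\le C\big(\|F\|_2^2+T\mathcal E^0(F)\big),\qquad F\in\mathcal P. \tag{4.7}$$

Relaxation can lower the form: if $\Pi$ is a point mass, then $\mathcal E=0$. This does not happen for Gibbs-type priors.

**Proposition 4.1.** *For every Gibbs-type prior, $\mathcal E^0$ is closable. Thus $\mathcal E$ is its closure, and $\mathcal E=\mathcal E^0$ on $\mathcal P$.*

*Proof.* Condition on $X_1\ne X_2$. Write the frequencies of these two types as $QW$ and $(1-Q)W$, and let $R$ consist of $W$ and the other frequencies.

Merge the two blocks. By (2.2), given the merged partition of $\{1,\dots,n\}$, each split into sizes $n_1,n_2$ has probability proportional to $(1-\alpha)_{n_1-1}(1-\alpha)_{n_2-1}$. This is the law of a Pólya urn. Hence $Q$ is $\mathrm{Beta}(1-\alpha,1-\alpha)$ and independent of $R$.

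Writing $F(\zeta)=\hat F(Q,R)$, we have
$$\mathcal E^0(F)=\tfrac14\,\mathbb E\big[W^{-2}(\partial_Q\hat F)^2;\ X_1\ne X_2\big].$$
Let $F_k\to0$ in $L^2(\Pi)$ be $\mathcal E^0$-Cauchy. Along a subsequence, for almost every $R$, the functions $\hat F_k(\cdot,R)$ tend to zero and their derivatives converge, both in $L^2_{\rm loc}(0,1)$. The limit of the derivatives must be zero, so $\mathcal E^0(F_k)\to0$. ∎

## 5. Alpha-diversity processes

We now add the number of types. No condition on $\gamma$ is needed.

**Theorem 5.1.** *Let $\Pi$ be any Gibbs-type prior with $0<\alpha<1$, and start $Y_n$ as in Theorem 4.1. Almost surely, $S_t=S(Z_t)$ exists and is finite for all $t\ge0$, and is locally Hölder continuous of every order below $\alpha/2$. Moreover,*
$$\big(\ell(Y_n)/n^\alpha,\ Y_n/n\big)\Rightarrow(S,Z)\quad\text{in }D_{[0,\infty)\times\overline\nabla_\infty}([0,\infty)).$$

*Proof.* By reweighting, it is enough to treat the stationary case. Fix $b\ge1$, $T$ and a large $p$. Let $\psi_m=(\ell/m^\alpha)\wedge b$ on $\mathbb K_m$, and let $\varepsilon_m^p$ be the right side of (3.1). By Jensen's inequality,
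$$\|\psi_m^{(n)}(\Lambda_n)-S\wedge b\|_p\le\varepsilon_m,\qquad\|J_m\psi_m-S\wedge b\|_p\le\varepsilon_m. \tag{5.1}$$

Adding an individual to a population of size $m-1$ increases $(\ell/m^\alpha)\wedge b$ by at most $m^{-\alpha}$. An increase occurs only if the individual is a singleton and the enlarged population has at most $bm^\alpha+1$ types. Hence Lemma 4.2 applies with $a=m^{-\alpha}$ and $v=4bm^{-1-\alpha}$. Over a time $1/m$, the maximal displacement of $\psi_m^{(n)}(Y_n)$ is thus at most $C_p\sqrt b\,m^{-\alpha/2}$ in $L^p$.

Cut $[0,T]$ into $O(m)$ such intervals, and use (5.1) at their left endpoints. For $m<m'\le2m$ with $m'<n$, this gives
$$\Big\|\sup_{t\le T}\big|\psi_{m'}^{(n)}-\psi_m^{(n)}\big|(Y_n(t))\Big\|_p\le C_{p,b,T}\,m^{-\omega},\qquad\omega=\frac\alpha2\Big(1-\frac1p\Big)-\frac1p.$$
Choose $p$ so that $\omega p>1$. Sum over dyadic scales up to $N$, and note that $|\psi_N^{(n)}-\psi_n|\le C_bn^{-\alpha}$. We obtain
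$$\Big\|\sup_{t\le T}\big|\psi_n-\psi_m^{(n)}\big|(Y_n(t))\Big\|_p\le C_{p,b,T}\,m^{-\omega},\qquad m<n. \tag{5.2}$$

For fixed $m$, Theorem 4.1 gives $\psi_m^{(n)}(Y_n)\Rightarrow J_m\psi_m(Z)$, jointly with the frequencies. By (5.2) and the Borel–Cantelli lemma, $J_m\psi_m(Z_t)$ converges almost surely, uniformly on $[0,T]$, to a continuous process $S_t^b$. By (5.2) again,
$$(\psi_n(Y_n),Y_n/n)\Rightarrow(S^b,Z).$$

By (2.1) and Chebyshev's inequality, $J_m\psi_m(z)-(m^{-\alpha}E_zK_m)\wedge b\to0$ uniformly in $z$. Taking all integers $b$, we find that, almost surely, $S(Z_t)$ exists in $[0,\infty]$ for all $t$, with $S^b_t=S(Z_t)\wedge b$.

For $t\le1$, take $m=\lceil1/t\rceil$ in (5.1) and in the limit of (4.5). This gives
$$\mathbb E|S_t^b-S_0^b|^p\le C_p\,e^{Cb^\chi}t^{\alpha(p-1)/2}, \tag{5.3}$$
with $C$ independent of $p$ and $b$. Kolmogorov's criterion gives the Hölder continuity of $S^b$.

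The Appendix shows that $S_t$ never takes the value $\infty$. Being continuous in $[0,\infty]$, it is then locally bounded, and the truncation can be removed. ∎

**Corollary 5.1.** *If $r_n=o(n^2)$, the number of types in the stationary population at time $r_nt$, with updates at rate one, divided by $n^\alpha$, converges in law to the constant process $S_0$. In particular, Theorem 6.1 of RWF does not hold.*

*Proof.* The first claim follows from Theorem 5.1 and the continuity of $S$ at zero. The stationary inverse-Gaussian population satisfies the hypothesis of the cited theorem. With $r_n=n^{3/2}$, that theorem would give a solution of (1.2), which is not constant. ∎

## 6. Normalized generalized gamma diffusions

Let $\mathcal AF=\mathcal L^{\theta(S),\alpha}F$ for $F\in\mathcal P$. We first identify the stationary limit.

**Proposition 6.1.** *Under* (R), *$P_tF-F=\int_0^tP_u\mathcal AF\,du$ in $L^1(\Pi)$ for every $F\in\mathcal P$.*

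*Proof.* Put $f_n(\lambda)=F(\lambda/n)$, and let $L_n^*$ be the generator of the chain associated with $\Pi_{\alpha,\theta_*}$. We have $|\partial_iF|\le Cz_i$, and the higher derivatives are bounded. A Taylor expansion, as in the two-parameter theory, gives uniformly
$$L_n^*f_n(\lambda)=\mathcal L^{\theta_*,\alpha}F(\lambda/n)+o(1),\qquad n(f_n^+-U^{\theta_*}f_n)(\nu)=-\Big(\sum_iz_i\partial_iF\Big)(\nu/n)+o(1).$$
By (3.4),
$$L_nf_n(\Lambda_n)=L_n^*f_n(\Lambda_n)+\frac{n^2}2\,\mathbb E\big[q_{K_N}(f_n^+-U^{\theta_*}f_n)(\Lambda_N)\mid\Lambda_n\big].$$
By Proposition 3.2 this tends to $\mathcal AF(\zeta)$ in $L^1$. The semigroups are $L^1$ contractions, so (4.6) extends to $L^1$. Pass to the limit in $P_t^nf_n-f_n=\int_0^tP_u^nL_nf_n\,du$. ∎

A continuous process $Z$ *solves the martingale problem for $\mathcal A$* if:

- almost surely, $S(Z_t)\in(0,\infty)$ for almost every $t$;
- $\mathbb E\int_0^T|\theta(S(Z_t))|\,dt<\infty$ for all $T$;
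- $F(Z_t)-\int_0^t\mathcal AF(Z_u)\,du$ is a martingale for each $F\in\mathcal P$.

**Theorem 6.1.** *Assume* (M), *which holds for every normalized generalized gamma prior.*

1. *The semigroup $P_t$ has a Feller version on $C(\overline\nabla_\infty)$. The associated process has continuous paths, is reversible for $\Pi$, and satisfies $P_t(z,\cdot)\ll\Pi$ for all $z$ and $t>0$.*
2. *If $Y_n(0)=\lambda^n$ and $\lambda^n/n\to z\in\overline\nabla_\infty$, then $Y_n/n$ converges in law to this process $Z$ started at $z$. For every $t_0>0$, the convergence holds jointly with $\ell(Y_n)/n^\alpha\Rightarrow S(Z)$ on $[t_0,\infty)$.*
3. *For every $z$, $Z$ is the unique solution, in law, of the martingale problem for $\mathcal A$ started at $z$.*

The restriction $t_0>0$ is necessary. The partitions $(n)$ and $(n-\lfloor n^\alpha\rfloor,1,\dots,1)$ have the same limiting frequencies but different limits of $\ell/n^\alpha$.

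The proof rests on two couplings. Put $d(\lambda,\mu)=\frac12\sum_i|\lambda_i-\mu_i|$. Call a chain *monotone* if its up-step enlarges part $i$ of a partition $\nu$ with $k$ parts with probability $g_k(\nu_i-\alpha)$, where $g_k$ is nondecreasing in $k$ and at most $\bar g=1/(n-2)$. Under (M), $Y_n$ is monotone by Proposition 3.2.

**Lemma 6.1.** *For $n\ge4$, two copies of a monotone chain can be coupled so that their distance $d_t$ is absorbed at zero, $e^{-t}d_t$ is a supermartingale, and*
$$\mathbb P(d_t>0)\le(4+16/t)\sqrt{d_0/n}.$$

*Proof.* Match the common boxes of the two Young diagrams, match the other $d$ boxes arbitrarily, and delete a uniformly chosen matched pair. Before re-ranking, $d$ decreases by one with probability $d/n$ and is otherwise unchanged. Re-ranking never increases $d$.

For the up-step, let the current partitions be $\lambda,\mu$, with $k=\ell(\lambda)\le\ell(\mu)$. Couple maximally the laws $(p_i)$ and $(p_i')$ of the rows to be enlarged. Since $d=\sum_i(\lambda_i-\mu_i)_+$, the distance increases by at most one, and does so with probability at most
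$$\sum_{i:\lambda_i\ge\mu_i}(p_i-p'_i)_+.$$
For $i\le k$, monotonicity gives $p_i-p_i'\le g_k(\lambda_i-\mu_i)$. For $i=k+1$, either $\mu_i>\lambda_i$, or the lengths agree and $p_i=p_i'$. The probability of an increase is therefore at most $\bar gd$.

One update thus multiplies the mean distance by at most $(1-1/n)(1+\bar g)=1+1/(n(n-2))$. This gives the supermartingale.

Next put $\Delta_y=\sqrt{y+1}-\sqrt y$. The function $\sqrt y+\bar gy\Delta_y$ is increasing, so the mean change of $\sqrt d$ in one update is at most
$$\frac{\bar gd}n\big[(n-d)(\Delta_d-\Delta_{d-1})+\Delta_{d-1}\big]\le\frac{\bar g}{n\sqrt d}\Big(d-\frac{n-d}4\Big).$$
For $1\le d\le n/10$ this is at most $-n^{-3/2}/8$. Hence $\sqrt{d_t/n}+t/16$ is a supermartingale until $d_t$ leaves $[1,n/10]$. Optional stopping and Markov's inequality give the last claim. ∎

Under (M), (3.4) says that with probability $q_k$ the up-step is *forced* to create a new type, and that otherwise it follows the two-parameter rule. Let $R_n(t)$ count the forced steps up to time $t$. Let $Y_n^*$ be the chain associated with $\Pi_{\alpha,\theta_*}$, with the same starting point as $Y_n$. The next lemma controls the singularity of $\theta$ at zero; its proof is deferred to the Appendix.

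**Lemma 6.2.** *Assume* (M). *The chains can be coupled so that, for every $\eta>0$,*
$$\lim_{\delta\downarrow0}\limsup_n\max_{\lambda\in\mathbb K_n}\mathbb P_\lambda\Big(R_n(\delta)+\sup_{t\le\delta}d(Y_n(t),Y_n^*(t))>\eta n\Big)=0.$$
*Moreover, $\max_\lambda\mathbb E_\lambda R_n(t)\le C(1+t)n$ for all large $n$.*

*Proof of Theorem 6.1.* Let $\lambda^n/n\to z$ and $0<\delta<t_0/2$. By (P1) and (P2), $Y_n^*(\delta)/n$ converges in law to $w_\delta\Pi$, for a density $w_\delta$ determined by $z$ and $\delta$.

Start another copy $\tilde Y_n^\delta$ of the $\Pi$-chain at time $\delta$, from a sample of the prior $w_\delta\Pi$. Both $Y_n^*(\delta)/n$ and $\tilde Y^\delta_n(\delta)/n$ converge in law to $w_\delta\Pi$, which is concentrated on $\nabla_\infty$. By Skorohod's representation and Scheffé's lemma, they can be coupled so that their $\ell^1$ distance tends to zero.

Combine this with Lemma 6.2, and apply Lemma 6.1 between times $\delta$ and $t_0$. We obtain
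$$\lim_{\delta\downarrow0}\limsup_n\big\|\operatorname{Law}(Y_n|_{[t_0,\infty)})-\operatorname{Law}(\tilde Y_n^\delta|_{[t_0,\infty)})\big\|_{\rm TV}=0. \tag{6.1}$$

For each $\delta$, Theorem 5.1 gives the joint limit law of the diversity and frequencies of $\tilde Y_n^\delta$ on $[t_0,\infty)$. It is absolutely continuous with respect to the stationary law of $(S,Z)$. Total variation is lower semicontinuous under weak convergence, so (6.1) shows that these limit laws are Cauchy in total variation as $\delta\to0$. Their limit is again absolutely continuous, depends only on $z$, and is the weak limit for $Y_n$.

Lemma 6.2 and (P1) also show that $Y_n/n$ stays close to $z$ on short initial intervals, with high probability and uniformly for large $n$. This proves part 2, with a continuous limit started at $z$.

For continuous $F$, define $P_tF(z)=\lim_n\mathbb E_{\lambda^n}F(Y_n(t)/n)$. Since this holds for every sequence $\lambda^n/n\to z$, the function $P_tF$ is continuous and
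$$\max_\lambda\big|\mathbb E_\lambda F(Y_n(t)/n)-P_tF(\lambda/n)\big|\to0.$$
The semigroup and Markov properties follow. Path continuity gives $P_tF\to F$ pointwise as $t\to0$, so the semigroup is Feller. It agrees $\Pi$-almost everywhere with the semigroup of Theorem 4.1, by (4.6). This proves part 1.

For existence in part 3, start the chains from $w\Pi$ with $w$ bounded. Computing the compensator of $R_n$ and using Proposition 3.2 gives
$$\frac1n\mathbb ER_n(t)\to\frac12\int_0^t\!\!\int w\,P_u(\theta(S)-\theta_*)\,d\Pi\,du.$$
By Lemma 6.2, $\int_0^tP_u(\theta(S)-\theta_*)\,du\le C(1+t)$ holds $\Pi$-almost everywhere. Since $P_{t_0}(z,\cdot)\ll\Pi$, this bound and Proposition 6.1 apply to the process started at $z$, from time $t_0$ on. Letting $t_0\downarrow0$ gives the required integrability and the martingale property. Uniqueness is proved in the Appendix. ∎

## 7. Local behavior of the alpha-diversity

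Let $B^H$ be a fractional Brownian motion with $\mathbb E(B^H_t-B^H_u)^2=|t-u|^{2H}$.

**Theorem 7.1.** *Assume* (R), *and let $Z$ be stationary. As $\varepsilon\downarrow0$,*
$$\big(\varepsilon^{-\alpha/2}(S_{\varepsilon t}-S_0)\big)_{t\ge0}\Rightarrow\sqrt{2^{1-\alpha}S_0}\;B^{\alpha/2}$$
*in $C([0,\infty))$, with $B^{\alpha/2}$ independent of $S_0$. Consequently, $S$ is not a semimartingale, and almost surely it is not Hölder continuous of order greater than $\alpha/2$ on any interval.*

*Proof.* Using (3.2) in place of (3.1) improves (5.3) to $\|S_t^b-S_0^b\|_p\le C_{p,b}t^{\alpha/2}$. Since $S$ is locally bounded, this gives tightness.

For real $m\ge1$, let
$$\kappa_m=m+\sum_{j\ge2}\frac{(-1)^{j-1}m^j}{j!}\varphi_j,\qquad\sigma_m=m^{-\alpha}\kappa_m.$$
On $\nabla_\infty$, $\kappa_m=\sum_i(1-e^{-mz_i})$, the mean number of types in a sample of Poisson($m$) size. Thus (3.2) and Jensen's inequality give
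$$\|\sigma_m-S\|_2\le Cm^{-\alpha/2}. \tag{7.1}$$
Let primes denote derivatives in $m$. Direct differentiation gives
$$\mathcal A\sigma_m+\frac{m^2}2\sigma_m'=\frac{m^{-\alpha}}2\big[\theta(S)\,m(1-\kappa_m')-m^2\kappa_m''\big], \tag{7.2}$$
$$\Gamma(\sigma_m,\sigma_l)=(ml)^{1-\alpha}(\kappa'_{m+l}-\kappa_m'\kappa_l').$$
We have $0\le\kappa_m'\le1$, $m\kappa'_m\le\kappa_m$ and $m^2|\kappa_m''|\le2\kappa_m$. The right side of (7.2) is therefore $O(m^{1-\alpha})$ in $L^1$. Concavity of $\kappa_m$ and (7.1) give $m^{1-\alpha}\kappa_m'\to\alpha S$ in $L^1$, with bounded $L^2$ norms. Hence
$$(1/m+1/l)^{1-\alpha}\,\Gamma(\sigma_m,\sigma_l)\to\alpha S\quad\text{in }L^1\text{ as }m,l\to\infty, \tag{7.3}$$
and the left side is bounded in $L^1$.

By Proposition 6.1, the stationary process solves the martingale problem. This extends to $\sigma_m$ by uniform convergence of the series. For $t\le1$, apply it along $m(u)=2/(t-u)$, which satisfies $dm/du=m^2/2$, and let $u\uparrow t$. By (7.1)–(7.3),
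$$S_t=\sigma_{2/t}(Z_0)+M^t_t+D_t,\qquad\mathbb E|D_t|\le Ct^\alpha, \tag{7.4}$$
where $(M_u^t)_{u\le t}$ is a continuous square-integrable martingale started at zero.

By (7.3), stationarity and the continuity of $S$, for $v\le t\wedge t'$,
$$\varepsilon^{-\alpha}\langle M^{\varepsilon t},M^{\varepsilon t'}\rangle_{\varepsilon v}\to\alpha S_0\int_0^v\Big(\frac{t+t'}2-u\Big)^{\alpha-1}du$$
in probability. The martingale central limit theorem shows that $\varepsilon^{-\alpha/2}M^{\varepsilon t}_{\varepsilon t}$ converges in finite-dimensional distributions to $\sqrt{S_0}\,G_t$. Here $G$ is centered Gaussian, independent of $S_0$, with covariance
$$2^{-\alpha}\big[(t+t')^\alpha-|t-t'|^\alpha\big].$$

It remains to deal with the initial term in (7.4). Conditioning on $Z_0$ gives $\|\sigma_{2/t}-P_tS\|_1\le Ct^\alpha$. By (7.1) and $\mathcal E(\sigma_m)\le Cm^{1-\alpha}$, with $m=1/r$, we have $\mathbb E(S_r-S_0)^2\le Cr^\alpha$. The spectral theorem and the inequality $x^2e^{-2x}\le C(1-e^{-x})$ then give
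$$\|P_{r+t}S-P_rS\|_2^2\le C\frac{t^2}{r^2}\langle S,(1-P_r)S\rangle\le Ct^2r^{\alpha-2}. \tag{7.5}$$

By stationarity, we may consider the increments $S_{\varepsilon(R+t)}-S_{\varepsilon R}$, for any fixed $R$. After division by $\varepsilon^{\alpha/2}$, (7.4) and (7.5) show that they differ from the corresponding martingale terms by at most $CtR^{\alpha/2-1}+o(1)$ in $L^1$. Let $\varepsilon\to0$ and then $R\to\infty$. Since
$$\mathbb E(G_{R+t}-G_{R+t'})^2\to2^{1-\alpha}|t-t'|^\alpha,$$
the stated limit follows.

Finally, $\lim_{\eta\downarrow0}\limsup_{\varepsilon\downarrow0}\mathbb P(|S_\varepsilon-S_0|\le\eta\varepsilon^{\alpha/2})=0$. By stationarity and Markov's inequality, with probability close to one, at least half the increments on a grid of mesh $\varepsilon$ in a given interval exceed $\eta\varepsilon^{\alpha/2}$ in absolute value. This excludes every Hölder order above $\alpha/2$. It also makes the sums of squared increments diverge in probability, which is impossible for a semimartingale. ∎

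## 8. Conditioning on the alpha-diversity

Theorems 4.1 and 5.1 apply to the conditioned prior $\Pi^s$. They give a diffusion, reversible for $\Pi^s$, whose diversity equals $s$ at all times. By Proposition 4.1, its Dirichlet form on $\mathcal P$ is still $\frac12\int\Gamma(F)\,d\Pi^s$. Thus Theorem 7.1 requires a condition on $\gamma$.

So does Theorem 6.1. Take $\gamma=\frac12(\delta_1+\delta_2)$. The continuous process $S$ is then constant. By iteration of (G2), both $\Pi^1$ and $\Pi^2$ have full support. Condition each of them on shrinking neighborhoods of any $z$, and apply Theorem 5.1 with a diagonal argument. This gives two sequences of random initial states, both with limiting frequencies $z$, along which $\ell(Y_n(1))/n^\alpha$ tends to $1$ and to $2$, respectively.

Hence the limit is not determined by the initial frequencies for every Gibbs-type prior. We do not know a necessary and sufficient condition on $\gamma$ for this property.

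## Appendix

### Finiteness of the diversity in Theorem 5.1

We first show that $Z$ never visits the point $0$. Take $\phi=(2\ell/m-1)_+$ on $\mathbb K_m$ and $F=J_m\phi$, so that $F(0)=1$. Comparing $\phi(\Lambda_m)$ with $(2K_{m-1}/m-1)_+$ in (4.2) gives
$$\|F\|_2^2+\mathcal E^0(F)\le3\,\mathbb P(K_m>m/2)\to0.$$
The claim follows from (4.7).

It therefore suffices to exclude, for each $\eta>0$, a time $t\le T$ at which $S_t=\infty$ and the largest frequency exceeds $\eta$. By (G1) and (G2), there is $c=c(\eta)>0$ such that $\Pi^s(z_1\ge\eta)\le e^{-2cs^\chi}$ for large $s$.

Take a grid of mesh $\delta=e^{-cb^\chi}$. The probability that some grid point has $z_1\ge\eta$ and $S\ge b-1$ is at most $(T/\delta+2)e^{-2c(b-1)^\chi}$, which tends to zero as $b\to\infty$.

By (5.3) and Kolmogorov's chaining bound, the probability that $S^b$ moves by more than one within some cell is at most
$$C_{p,T}\,e^{Cb^\chi}\delta^{\alpha(p-1)/2-1}.$$
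Since $C$ does not depend on $p$, this also tends to zero if $p$ is large enough. By continuity of $Z$, a time of the kind to be excluded would force one of these two events for every large $b$. ∎

### Proof of Lemma 6.2

Fix $0<\epsilon<1/8$. Choose $a>0$ so that $\{z_1>1-\epsilon,\ S>2a\}$ has positive $\Pi_{\alpha,\theta_*}$-probability. Let $\mu(t)$ be a two-parameter chain with parameter $\theta_*$, started from a sample of this prior conditioned on that event. Let $\tau$ be the first time that $\mu_1\le(1-2\epsilon)n$ or $\ell(\mu)\le an^\alpha+3$. Theorem 5.1 gives
$$\lim_{\delta\downarrow0}\limsup_n\mathbb P(\tau\le\delta)=0. \tag{A.1}$$

Write $\lambda$ for the state of $Y_n$, and put
$$\bar\mu=(\mu_2,\mu_3,\dots),\qquad\rho=\sum_i(\bar\mu_i-\lambda_i)_+.$$
Before $\tau$, the first row of $\mu$ remains the largest, and re-ranking does not increase $\rho$. Couple the down-steps by matching the common boxes of $\bar\mu$ and $\lambda$, and the other boxes arbitrarily. This multiplies the mean of $\rho$ by at most $1-1/n$.

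For the up-step, put $k=\ell(\lambda)$, $l=\ell(\bar\mu)$ and $g=1/(N+\theta_*)$.

*Unforced steps.* Couple maximally the row probabilities $p_i$ of $\lambda$ and $p_i'$ of $\bar\mu$. The mean change of $\rho$ is at most
$$\sum_{\bar\mu_i>\lambda_i}(p_i'-p_i)+\sum_{\bar\mu_i=\lambda_i}(p_i'-p_i)_+.$$
The new-row probabilities are $p_{k+1}=g(\theta_*+\alpha k)$ and $p'_{l+1}=g(\theta_*+\alpha(l+1))$. Substitution shows that this expression equals $g(\rho+\alpha)$ if $k\le l$, and $g\rho$ if $k>l$.

*Forced steps.* Let $\mu$ move independently. If $k<l$, the new box of $\lambda$ reduces $\rho$ by one. The new box of $\mu$ falls outside its first row with probability at most $1/2$, for large $n$. The mean change of $\rho$ is thus at most $-1/2$. If $k\ge l$, the change is at most one. In that case $k\ge an^\alpha$, so a forced step has probability $O(1/n)$ by Proposition 3.2.

Since $(1-1/n)(1+g)\le1+1/(n(n-2))$ and $\rho\le n$, each update before $\tau$ increases the mean of $\rho+R_n/2$ by at most $C_\epsilon/n$. Initially $\rho\le2\epsilon n$, unless $\tau=0$. Therefore, uniformly in the initial state,
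$$\mathbb ER_n(\delta\wedge\tau)\le(4\epsilon+C_\epsilon\delta)\,n.$$
Use Markov's inequality and (A.1), and let $n\to\infty$, $\delta\to0$ and $\epsilon\to0$, in that order. This proves the assertion for $R_n$.

Now couple $Y_n$ and $Y_n^*$ as in Lemma 6.1 at unforced steps. A forced up-step increases their distance by at most one. Hence $e^{-t}d_t+\eta'n+1-R_n(t)$ is a nonnegative supermartingale until $R_n$ exceeds $\eta'n$. The maximal inequality gives
$$\mathbb P\Big(\sup_{t\le\delta}d_t>\eta n\Big)\le\mathbb P(R_n(\delta)>\eta'n)+\frac{e^\delta(\eta'n+1)}{\eta n}.$$
Since $\eta'$ is arbitrary, the first claim follows.

Finally, choose $\delta$ such that $\max_\lambda\mathbb P_\lambda(R_n(\delta)>n)\le1/2$ for large $n$. The strong Markov property gives $\mathbb P_\lambda(R_n(\delta)>j(n+1))\le2^{-j}$, and the bound on the mean follows. ∎

### Uniqueness in Theorem 6.1

Let $Z$ be any solution started at $z$. Fix $F\in\mathcal P$ and $T,A>0$, and put $\vartheta=(\theta-\theta_*)\wedge A$. Consider the chain with update rate $n(N+\theta_*)/2$ and up-step (3.4), with $q_k$ replaced by $\vartheta(k/n^\alpha)/(N+\theta_*)$. For large $n$ it is monotone, apart from the constant factor in its rate, which tends to one. Let $\hat L_n$ be its generator, and set
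$$u_t=e^{(T-t)\hat L_n}F(\cdot/n).$$
Since $F$ is Lipschitz in $\ell^1$, Lemma 6.1 gives
$$|u_t(\lambda)-u_t(\mu)|\le Cd(\lambda,\mu)/n, \tag{A.2}$$
with $C$ independent of $n$, $A$ and $t\le T$.

Write $\vartheta_n=\vartheta(K_N/n^\alpha)$. At a point $y$ with $S(y)\in(0,\infty)$, (P3) gives
$$\begin{aligned}(\mathcal AJ_nu_t-J_n\hat L_nu_t)(y)={}&\frac n2E_y\big[(\theta(S(y))-\theta_*-\vartheta_n)\,(u_t^+(\Lambda_N)-u_t(\Lambda_n))\big]\\&+\frac n2E_y\big[\vartheta_n\,(U^{\theta_*}u_t(\Lambda_N)-u_t(\Lambda_n))\big].\end{aligned}$$
By (A.2), the first term is bounded in absolute value by $CE_y|\theta(S(y))-\theta_*-\vartheta_n|$. This tends to $C(\theta(S(y))-\theta_*-A)_+$.

For the second term, condition on $X_1,\dots,X_N$, and let $n_i$ be the number of these observations of type $i$. Bounding the total variation distance between the two laws of the next observation gives the bound
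$$CA\sum_iE_y\Big(y_i-\frac{(n_i-\alpha)_+}{N+\theta_*}\Big)_+.$$
This tends to zero, because $y\in\nabla_\infty$.

Apply the martingale problem to $J_nu_t(Z_t)$. We have $\partial_tu_t=-\hat L_nu_t$, and $J_nu_T\to F$ uniformly. Dominated convergence therefore gives
$$\limsup_n\big|\mathbb EF(Z_T)-J_nu_0(z)\big|\le C\,\mathbb E\int_0^T(\theta(S(Z_t))-\theta_*-A)_+\,dt.$$
The quantity $J_nu_0(z)$ does not depend on the solution, and the right side tends to zero as $A\to\infty$. Comparing with the solution already constructed, we get $\mathbb EF(Z_T)=P_TF(z)$.

The same argument, conditionally on the past $\mathcal F_t$, gives $\mathbb E[F(Z_{t+T})\mid\mathcal F_t]=P_TF(Z_t)$. This determines the law of $Z$. ∎
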